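\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Centers of mass of a convex body and its boundary]{A short proof of the sharp bound on the distance between the centers of mass of a convex body and its boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Myroshnychenko, Ryabogin, Tatarko, and Yaskin recently found the best constant $D_n$ such that the centroids of a convex body in $\R^n$ and of its boundary differ, in each direction, by at most $D_n$ times the width in that direction. We give a short proof of their theorem. The chain of one-dimensional estimates at the core of their argument is replaced by a single first variation, in which we tilt one suitably chosen edge of a concave piecewise affine function.
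\end{abstract}

\maketitle

\section{Introduction}

A convex body in $\R^n$ is a compact convex set $K$ with interior points. Its centroid and the centroid of its boundary are
\[
c(K)=\frac1{|K|}\int_K x\,dx,
\qquad
c(\partial K)=\frac1{|\partial K|}\int_{\partial K}x\,dS(x),
\]
where $dS$ is the $(n-1)$-dimensional area on $\partial K$, and $|K|$ and $|\partial K|$ stand for volume and surface area. For a unit vector $u\in S^{n-1}$, the width $w_K(u)$ is the length of the interval $\{\ip xu:x\in K\}$.

The problem of estimating the distance between these two points in terms of the size of $K$ is recorded by Croft, Falconer, and Guy \cite[Problem~A25]{CFG}. Nazarov, Ryabogin, and Yaskin \cite{NRY} showed that in the plane the two centroids differ in the direction $u$ by at most $w_K(u)/6$, and that $1/6$ cannot be lowered. They also proposed a candidate for the best constant in $\R^n$, which we now describe.

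Call $\ell$ \emph{admissible} if it is an affine function on $[0,1]$ that is nonnegative and not identically zero. Define
\begin{equation}\label{eq:Dn}
I_j(\ell)=\int_0^1t^j\ell(t)^{n-2}\,dt,
\qquad
D_n=\max_{\ell\ \mathrm{admissible}}
\left\{\frac{I_2(\ell)}{I_1(\ell)}-\frac{I_1(\ell)}{I_0(\ell)}\right\}.
\end{equation}
The maximum exists by compactness, since one may require $\ell(0)+\ell(1)=1$. These constants come from the work of Myroshnychenko, Tatarko, and Yaskin \cite{MTY}, where they give the sharp bound on the distance between the centroid of a hyperplane projection of $K$ and the projection of $c(K)$. It is shown there that $D_2=1/6$, $D_3=1-\sqrt{2/3}$, and that $D_n$ increases to $0.2016\ldots$

The conjecture of \cite{NRY} was confirmed by Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY}. The aim of this note is to give a simpler proof of their result.

\begin{theorem}[\cite{MRTY}]\label{thm:main}
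Let $n\ge2$ and let $K$ be a convex body in $\R^n$. Then
\begin{equation}\label{eq:width}
\bigl|\ip{c(\partial K)-c(K)}u\bigr|\le D_nw_K(u)
\qquad\text{for all }u\in S^{n-1},
\end{equation}
and
\begin{equation}\label{eq:diam}
|c(\partial K)-c(K)|\le D_n\diam K.
\end{equation}
Neither inequality holds for all $K$ with a constant smaller than $D_n$.
\end{theorem}

The proof in \cite{MRTY} uses parallel chords and localization to reduce the theorem to an inequality between the variances of a convex and a concave function on an interval. Most of the work goes into that inequality, which takes four lemmas \cite[Lemmas~5.1--5.4]{MRTY}. The first bounds the variance of a concave function by means of the Brunn--Minkowski inequality and a comparison with an exponential. The next two are explicit computations for functions with one and two corners. The fourth decomposes convex functions into such pieces.

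We keep the reduction and the extremal examples of \cite{MRTY}, and we prove them again in a compact form. The new part is the proof of Lemma~\ref{lem:tilt}, a maximum principle that replaces all four lemmas. It treats any number of corners and both signs of the inequality at once, and it uses nothing about $D_n$ beyond the definition \eqref{eq:Dn}. Tilting a facet of an extremal polytope is a known device; see, for example, Rademacher \cite{R}. A derivative along one particular family of tilts is also computed in \cite[Lemma~5.2]{MRTY}. What shortens the argument here is that the edge to be tilted is not fixed in advance, but is selected by averaging.

Section~\ref{sec:outline} explains the idea and formulates Proposition~\ref{prop:base}, from which the two bounds are deduced in Section~\ref{sec:bounds}. Optimality is checked in Section~\ref{sec:sharp}. The maximum principle occupies Section~\ref{sec:one}, and Proposition~\ref{prop:base} is proved in Section~\ref{sec:local}. We quote two standard results: the continuity of the area measure (Section~\ref{sec:bounds}) and the localization lemma (Section~\ref{sec:local}).

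\section{Outline of the proof}\label{sec:outline}

It is enough to consider polytopes, so all our convex and concave functions will be \emph{piecewise affine}, that is, maxima or minima of finitely many affine functions. Cut $K$ into parallel chords. The mean of their midpoints, weighted by length, is $c(K)$. The unweighted mean, suitably averaged over the direction of the chords, is $c(\partial K)$. The two means are compared by the following statement, which is the piecewise affine case of \cite[Proposition~2.1]{MRTY}.

\begin{proposition}\label{prop:base}
Let $a$ be a convex and $b$ a concave piecewise affine function on a convex body $\Omega\subset\R^{n-1}$, with $0\le a\le b\le1$. Set
\[
h=b-a,\qquad m=\frac{a+b}2,\qquad
\overline m=\frac1{|\Omega|}\int_\Omega m\,dy.
\]
Then
\begin{equation}\label{eq:base}
\left|\int_\Omega(m-\overline m)\,h\,dy\right|\le D_n\int_\Omega h\,dy.
\end{equation}
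\end{proposition}

Localization replaces $\Omega$ by an interval with a weight $\ell^{n-2}$. There, \eqref{eq:base} says that the variances of $a$ and $b$ differ by at most $2D_n$ times the mean of $b-a$. On an interval an affine function $L$ fits between $a$ and $b$, so by symmetry we need only compare $b$ with $L$.

Suppose that we shave a thin wedge off the region under the graph of $b$, along one edge. To first order, the variance drops by twice the mass of the wedge times the height of the wedge above the mean of $b$. By the definition of $D_n$, the height of the wedge is within $D_n$ of the mean of $b$ on that edge. Now some edge has mean at most the overall mean, and some edge has mean at least the overall mean. Hence, whichever sign of the inequality we are proving, there is an edge along which shaving costs no more than is allowed. Compactness turns this observation into a proof.

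\section{Proof of the bounds in Theorem~\ref{thm:main}}\label{sec:bounds}

\begin{proof}
If convex bodies $K_j$ converge to a convex body $K$ in the Hausdorff metric, then the area measures on $\partial K_j$ converge weakly to the area measure on $\partial K$; see \cite[Section~4.2]{S}. Thus both sides of \eqref{eq:width} are continuous in $K$, and we may take $K$ to be a polytope. After a translation and a dilation, $\ip xu$ ranges over $[0,1]$ on $K$. Write $\tau=\ip{c(K)}u$.

Take $v\in S^{n-1}$ not orthogonal to $u$. Let $P$ be the orthogonal projection onto $v^\perp$ and let $\Omega=P(K)$. The linear isomorphism $x\mapsto(Px,\ip xu)$ carries $K$ to a polytope
\[
\{(y,s):y\in\Omega,\ a(y)\le s\le b(y)\},
\]
where $a$ and $b$ satisfy the hypotheses of Proposition~\ref{prop:base}. Since linear isomorphisms preserve centroids,
\[
\tau=\frac{\int_\Omega\frac12(b^2-a^2)\,dy}{\int_\Omega(b-a)\,dy}
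=\frac{\int_\Omega mh\,dy}{\int_\Omega h\,dy}.
\]
Therefore \eqref{eq:base} reads $|\overline m-\tau|\le D_n$.

Let $\nu(x)$ be the outer unit normal at $x\in\partial K$. On each facet, $P$ multiplies area by $|\ip{\nu}v|$. Over every interior point $y$ of $\Omega$ there are exactly two points of $\partial K$, and their $u$-coordinates are $a(y)$ and $b(y)$. It follows that
\[
\int_{\partial K}|\ip{\nu}v|\,dS=2|\Omega|,
\qquad
\int_{\partial K}(\ip xu-\tau)\,|\ip{\nu}v|\,dS=2|\Omega|(\overline m-\tau).
\]
Hence, for almost every $v\in S^{n-1}$,
\[
\left|\int_{\partial K}(\ip xu-\tau)\,|\ip{\nu}v|\,dS\right|
\le D_n\int_{\partial K}|\ip{\nu}v|\,dS.
\]
Integrate this over $v$. The integral of $|\ip\nu v|$ over the sphere is a positive constant independent of $\nu$, so
\[
\left|\int_{\partial K}(\ip xu-\tau)\,dS\right|\le D_n|\partial K|,
\]
which is \eqref{eq:width}. Taking the maximum over $u$ gives \eqref{eq:diam}, because no width exceeds the diameter.
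\end{proof}

\section{Sharpness}\label{sec:sharp}

We use the examples of \cite[Section~4]{MRTY}. Let $\ell$ be a maximizer in \eqref{eq:Dn}, and for small $\varepsilon>0$ let $K_\varepsilon$ be the polytope of all $(t,y_1,\dots,y_{n-2},z)\in\R^n$ with
\[
0\le t\le1,\qquad |y_j|\le\varepsilon\ell(t)\quad(1\le j\le n-2),
\qquad 0\le z\le\varepsilon^2t.
\]
For $n=2$ there are no variables $y_j$, and $K_\varepsilon$ is a triangle.

The section of $K_\varepsilon$ at level $t$ has area $(2\varepsilon\ell(t))^{n-2}\varepsilon^2t$, so $\ip{c(K_\varepsilon)}{e_1}=I_2(\ell)/I_1(\ell)$. Each of the facets $z=0$ and $z=\varepsilon^2t$ has area at least $(2\varepsilon)^{n-2}I_0(\ell)$, and its centroid has first coordinate $I_1(\ell)/I_0(\ell)$. Every other facet lies in a hyperplane $y_j=\pm\varepsilon\ell(t)$ or $t=1$ and has area $O(\varepsilon^{n-1})$. Thus, as $\varepsilon\to0^+$,
\[
\ip{c(K_\varepsilon)-c(\partial K_\varepsilon)}{e_1}
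\longrightarrow\frac{I_2(\ell)}{I_1(\ell)}-\frac{I_1(\ell)}{I_0(\ell)}=D_n.
\]
Since $w_{K_\varepsilon}(e_1)=1$ and $\diam K_\varepsilon\to1$, the constant cannot be decreased in \eqref{eq:width} or in \eqref{eq:diam}. \qed

\section{One-dimensional comparison inequalities}\label{sec:one}

Fix an admissible $\ell$, and let $\mu$ be the probability measure on $[0,1]$ with density $\ell^{n-2}/I_0(\ell)$. Denote the mean and the variance of a function $f$ by
\[
A(f)=\int_0^1f\,d\mu,\qquad V(f)=A(f^2)-A(f)^2.
\]
Every interval $E\subset[0,1]$ of positive length has $\mu(E)>0$, and we write $A_E(f)=\mu(E)^{-1}\int_Ef\,d\mu$.

\subsection{Affine functions}

Our first lemma is little more than the definition of $D_n$.

\begin{lemma}\label{lem:affine}
Let $E\subset[0,1]$ be a closed interval of positive length. If $f$ and $g$ are affine on $E$, with $0\le f\le1$ and $g\ge0$ there, then
\[
\left|\int_E\bigl(f-A_E(f)\bigr)g\,d\mu\right|\le D_n\int_Eg\,d\mu.
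\]
\end{lemma}

\begin{proof}
Since $f$ can be replaced by $1-f$, we may drop the absolute value. An affine bijection from $[0,1]$ onto $E$, of either orientation, turns $\ell$ into another admissible function. So we may assume that $E=[0,1]$ and that $f$ has slope $\lambda\in[0,1]$.

Write $I_j=I_j(\ell)$. Then $f(t)-A(f)=\lambda(t-I_1/I_0)$. Moreover, $0\le I_2-I_1^2/I_0\le D_nI_1$ by the Cauchy--Schwarz inequality and \eqref{eq:Dn}. Using $g(0)\ge0$ and $g(t)\ge g(1)t$, we obtain
\begin{align*}
\int_0^1\bigl(f-A(f)\bigr)g\,\ell^{n-2}\,dt
&=\lambda\bigl(g(1)-g(0)\bigr)\Bigl(I_2-\frac{I_1^2}{I_0}\Bigr)\\
&\le D_n\,g(1)I_1\le D_n\int_0^1g\,\ell^{n-2}\,dt.\qedhere
\end{align*}
\end{proof}

\subsection{Tilting an edge}

The next lemma is the main step.

\begin{lemma}\label{lem:tilt}
Let $L$ be affine and let $b$ be concave and piecewise affine on $[0,1]$, with $0\le L\le b\le1$. Then
\[
|V(b)-V(L)|\le2D_nA(b-L).
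\]
\end{lemma}

\begin{proof}
Fix a sign $\eta\in\{-1,1\}$ and a number $C>D_n$, and put
\[
J(f)=\eta V(f)-2CA(f).
\]
We will show that $J(b)\le J(L)$. The lemma then follows by letting $C$ decrease to $D_n$.

Write $b=L+\min_{1\le i\le N}g_i$, where the $g_i$ are affine and nonnegative on $[0,1]$. Consider the family of concave functions
\begin{equation}\label{eq:family}
L+\min_{1\le i\le N}s_ig_i,\qquad (s_1,\dots,s_N)\in[0,1]^N.
\end{equation}
It contains $L$ and $b$, and all its members lie between them. Since $J$ depends continuously on $(s_1,\dots,s_N)$, it attains its maximum over the family at some $f=L+\min_is_ig_i$. It suffices to prove that $f=L$. Suppose not, so that none of the functions $s_ig_i$ vanishes identically.

Divide $[0,1]$ into the maximal intervals on which $f$ is affine. The number $A(f)$ is a convex combination of the means of $f$ over these intervals. Hence one of them, say $E$, satisfies
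\begin{equation}\label{eq:choice}
\eta A_E(f)\le\eta A(f).
\end{equation}
For some $i$, the function $g=s_ig_i$ satisfies $f=L+g$ on $E$ and $f<L+g$ outside $E$. Note that $g>0$ on $(0,1)$.

For $0<\varepsilon<1$, replace $s_i$ by $(1-\varepsilon)s_i$. This gives the member
\[
\min\{f,\ L+(1-\varepsilon)g\}=f-\varepsilon g_\varepsilon,
\qquad
g_\varepsilon=\max\Bigl\{0,\ g-\frac{L+g-f}{\varepsilon}\Bigr\},
\]
of the family \eqref{eq:family}. Here $0\le g_\varepsilon\le g$, and $g_\varepsilon\to g\mathbf 1_E$ pointwise as $\varepsilon\to0^+$. By the maximality of $J(f)$,
\[
0\ge\frac{J(f-\varepsilon g_\varepsilon)-J(f)}{2\varepsilon}
=\int_0^1\Bigl(C-\eta\bigl(f-A(f)\bigr)\Bigr)g_\varepsilon\,d\mu
+\frac{\eta\varepsilon}2V(g_\varepsilon).
\]
Let $\varepsilon\to0^+$. Using dominated convergence, then \eqref{eq:choice}, and then Lemma~\ref{lem:affine}, we get
\begin{align*}
0&\ge\int_E\Bigl(C-\eta\bigl(f-A(f)\bigr)\Bigr)g\,d\mu\\
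&\ge\int_E\Bigl(C-\eta\bigl(f-A_E(f)\bigr)\Bigr)g\,d\mu
\ge(C-D_n)\int_Eg\,d\mu>0,
\end{align*}
a contradiction.
\end{proof}

\begin{proposition}\label{prop:needle}
If $a$ is a convex and $b$ a concave piecewise affine function on $[0,1]$, and $0\le a\le b\le1$, then
\[
|V(b)-V(a)|\le2D_nA(b-a).
\]
\end{proposition}

\begin{proof}
The affine function $L$ that agrees with $b$ at $0$ and $1$ satisfies $a\le L\le b$. Apply Lemma~\ref{lem:tilt} to the pairs $L\le b$ and $1-L\le1-a$. Since $V(1-f)=V(f)$, this gives
\[
|V(b)-V(L)|\le2D_nA(b-L),\qquad |V(a)-V(L)|\le2D_nA(L-a),
\]
and it remains to add the two inequalities.
\end{proof}

\section{Proof of Proposition~\ref{prop:base}}\label{sec:local}

We need the following form of the localization lemma, due to Kannan, Lov\'asz, and Simonovits \cite[Corollary~2.4]{KLS}. Let $\varphi$ and $\psi$ be continuous functions on a convex body $\Omega\subset\R^{n-1}$ such that $\int_\Omega\varphi>0$ and $\int_\Omega\psi=0$. Then there are an affine map $\gamma:[0,1]\to\Omega$ and an admissible $\ell$ for which
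\[
\int_0^1\varphi(\gamma(t))\,\ell(t)^{n-2}\,dt>0,
\qquad
\int_0^1\psi(\gamma(t))\,\ell(t)^{n-2}\,dt=0.
\]
For $n=2$ this is trivial: take $\ell\equiv1$ and let $\gamma$ parametrize $\Omega$.

Suppose that \eqref{eq:base} fails. Then, for some $\eta\in\{-1,1\}$, the lemma applies to
\[
\varphi=\bigl(\eta(m-\overline m)-D_n\bigr)h,\qquad \psi=m-\overline m.
\]
Compose $a,b,h,m$ with the resulting map $\gamma$, keeping the same names, and let $A$ and $V$ correspond to the resulting $\ell$. The conclusion of the lemma becomes
\[
A(m)=\overline m,\qquad
\eta\bigl(A(mh)-A(m)A(h)\bigr)>D_nA(h).
\]
But $2A(mh)=A(b^2)-A(a^2)$ and $2A(m)A(h)=A(b)^2-A(a)^2$. Therefore
\[
\eta\bigl(V(b)-V(a)\bigr)>2D_nA(b-a),
\]
contrary to Proposition~\ref{prop:needle}. This proves Proposition~\ref{prop:base}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
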